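# Tight Error Dependence for Parsimonious Learning-Augmented Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Im, Kumar, Petety and Purohit showed that $b$ next-arrival queries per miss give competitive ratio $O(\min\{\log_{b+1}k+\eta/\mathrm{OPT},\ \log k\})$ for a cache of size $k$, where $\eta$ is the total prediction error. We determine the optimal ratio up to a constant factor for all $k$, $b$ and $\eta$. For errors up to $\sqrt b\,k\ln k\cdot\mathrm{OPT}$, the term $\eta/\mathrm{OPT}$ improves to $\log(2+\eta/(k\,\mathrm{OPT}))$. This dependence was not known even with unrestricted access to predictions. In that unrestricted model we determine the optimal ratio up to an *additive* constant: it is $\ln\min\{k,\,1+\eta/(k\,\mathrm{OPT})\}\pm O(1)$. This closes the gap left open by Rohatgi and Wei.

## 1. Introduction

### 1.1 Models

The cache has size $k\ge2$. The requests $\sigma_1,\dots,\sigma_T$ are fixed in advance. On a miss, the algorithm evicts one page and loads the requested one. Its cost is the number of misses, and $\mathrm{OPT}\ge1$ is the optimal offline cost. Both start from the same full cache. For an empty start, begin when the cache first fills.

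A *prediction* for a page estimates the time of its next request, which is $T+1$ if there is none. Its *error* is the absolute difference from that time. Let $1\le b\le k$. We consider three models.

* **Query model** [1]. On each miss, the algorithm may ask an oracle for predictions for up to $b$ distinct cached pages. The total error $\eta$ is summed over the answers. The oracle may know the requests, use randomness and observe the execution so far. It does not know the algorithm's future coins.
* **Full model** [2]. Every request and every initial page comes with a prediction, fixed in advance, which the algorithm sees. Here $\eta$ is summed over all predictions.
* **Stored model.** Predictions and $\eta$ are as in the full model, but the algorithm may read only the latest predictions of up to $b$ cached pages on each miss.

Throughout, the normalized error is
$$x=\frac{\mathbb E[\eta]}{k\cdot \mathrm{OPT}}.$$
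A prediction is *bad* if its error exceeds $k$, and *good* otherwise. Let $B$ be the number of bad predictions among those counted in $\eta$. Then $\mathbb E[B]\le x\,\mathrm{OPT}$.

### 1.2 Best previous results

Each upper bound below can also be capped at $O(\log k)$.

| Model | Competitive ratio | Source |
|---|---|---|
| Query | $O(\log_{b+1}k+kx)$ | Im, Kumar, Petety, Purohit [1] |
| Full | $O(1+\sqrt{kx})$ | Lykouris, Vassilvitskii [2] |
| Full | $O(\log(2+kx))$ and $O(1+x\log k)$ | Rohatgi [3] |
| Full | $O(1+x)$ | Wei [4] |
| Full | $O(1+\sqrt x)$ | Skachkov, Ponomaryov, Dorn, Demin [5] |
| Full | $\Omega(\log\min\{k,\,x/\log k\})$ | Rohatgi [3] |

Im et al. also give a nearly matching lower bound on the number of queries when $\eta=0$. Later work on saving predictions uses different access to them. Abdel Sadek and Eliáš [6] use predictions of the optimal cache contents. Each predictor call of Chen et al. [7] selects among all unprotected cached pages. With unrestricted access, Chen et al. [8] obtain ratio $1$ for exact predictions and $\ln k+O(1)$ always.

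### 1.3 New results

Put $\beta=b/(1+x/\ln k)$ and define
$$F=\min\Big\{\ln k,\ \ln(2+x)+\frac{\ln k}{\ln(2+\beta)}\Big\},\qquad G=\min\big\{\ln k,\ \ln(2+x)+\log_{b+1}k\big\}.$$
All implicit constants are absolute. The algorithms of Theorems 1 and 2 do not know $x$.

**Theorem 1.** There is a randomized algorithm with expected cost $O(F)\cdot\mathrm{OPT}$ in the query model and $O(G)\cdot\mathrm{OPT}$ in the stored model.

**Theorem 2.** In the full model there is a randomized algorithm with expected cost at most
$$\big(\ln\min\{k,1+x\}+50\big)\,\mathrm{OPT}+C_k,$$
where $C_k$ depends only on $k$. With exact predictions its cost is exactly $\mathrm{OPT}$.

**Theorem 3.** Fix $k$, $b$, a number $x\ge0$, and any randomized algorithm. There are inputs with arbitrarily large $\mathrm{OPT}$ and $\eta\le xk\,\mathrm{OPT}$ on which its expected cost is at least

1. $\Omega(F)\cdot\mathrm{OPT}$ in the query model;
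2. $\Omega(G)\cdot\mathrm{OPT}$ in the stored model;
3. $(\ln\min\{k,1+x\}-O(1))\cdot\mathrm{OPT}$ in the full model.

If $x\le\sqrt b\ln k$, then $F=\Theta(G)$. For example, with $b=k^{0.1}$ and $\eta=k\,\mathrm{OPT}$, the main theorem of [1] gives $O(\log k)$, while Theorem 1 gives $O(1)$.

In the full model, earlier bounds give ratio $o(\log k)$ only for $x=o(\log^2k)$. Theorems 2 and 3 show that this is possible exactly when $1+x=k^{o(1)}$.

Theorems 1 and 2 use only the inequality $\mathbb E[B]\le x\,\mathrm{OPT}$. They therefore also hold with $\mathbb E[B]/\mathrm{OPT}$ in place of $x$, however wrong the bad predictions are.

We have not optimized constants, and at $\eta=0$ the explicit constant in [1] is better than the one behind Theorem 1. For $x>0$, part 1 of Theorem 3 uses an oracle that reacts to the execution. Parts 2 and 3 use fixed predictions.

**Ideas taken from earlier work.** Phases and random marking come from [9], eviction chains from [2], and sampling unmarked pages from [1]. Evicting a uniformly random cached page appears in [3, 5], and "ancient" pages are treated in [3, 10]. Alternating rules along a chain and evicting overdue pages appear in [5]. The random priorities of Section 3 are modelled on OnlineMin [11]. Following predictions until they provably deviate from the optimum is from [6].

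## 2. Proof of Theorem 1

Good predictions locate a request only to within $k$ steps. Uniformly random evictions let us wait out $2k$ steps at constant expected cost, which removes this uncertainty. We handle bad predictions by choosing randomly from a growing group of pages with the largest predictions.

### 2.1 The algorithm

Split the requests greedily into *phases*, that is, maximal intervals with at most $k$ distinct pages. Let $P_h$ be the set of pages requested in phase $h$, and let $P_0$ be the initial cache. Put $\ell_h=|P_h\setminus P_{h-1}|$ and $L=\sum_h\ell_h$.

The optimum misses at least $\ell_1$ times in phase 1. For $h\ge2$, it misses at least $\ell_h$ times in phases $h-1$ and $h$ together. Hence $L\le2\,\mathrm{OPT}$.

Consider time $t$ in phase $h$, and a page not requested in this phase up to and including time $t$. Call it *unmarked* if it lies in $P_{h-1}$, and *ancient* otherwise. Let $U_t$ be the set of unmarked cached pages before any eviction at time $t$.

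On a miss, the algorithm evicts an ancient page if one is cached. Otherwise the miss is a *move* of a *chain*. If the requested page carries the label of a chain, that chain moves. If not, a new chain opens and moves. In both cases the chain's label passes to the evicted page. Chains are numbered $1,2,\dots$ within a phase and are discarded when the phase ends.

Chain $i$ groups its moves into rounds $j=1,2,\dots$. A round has three steps.

1. **Guess.** At the first move of the round, let $u=|U_t|$. Choose a uniformly random $Q\subseteq U_t$ of size $\min\{b,u\}$ and obtain predictions for it. Set
$$\theta=\min\big\{1,\max\{k^{-4/j},\,i2^j/u\}\big\},\qquad \mu=\theta|Q|.$$
The *top group* consists of the $\lceil\mu/4\rceil$ pages of $Q$ with the largest predictions, with ties broken arbitrarily. Evict a uniformly random page of the top group.
2. **Wait.** Let $s$ be the time when that page is next requested. At every move of this chain in $[s,s+2k)$, evict a uniformly random cached page.
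3. **Halve.** At the chain's first move at a time $t\ge s+2k$, evict a uniformly random page of $U_t$. The following move starts the next round.

The set $U_t$ only shrinks during a phase. So among all guesses of a phase with $u\le b$, only the first makes queries, and the others reuse its answers. Guesses with $u>b$ make fresh queries.

At a move, at most $k-1$ cached pages have been requested in the phase, and no cached page is ancient. Thus $U_t\neq\emptyset$, and the algorithm is well defined.

### 2.2 Reduction to early rounds

Fix a phase $h$ and write $\ell=\ell_h$. From its first move on, the cache is a $k$-subset of $P_{h-1}\cup P_h$, a set of size $k+\ell$. The labels sit on distinct uncached pages of this set, so there are at most $\ell$ chains.

Let $Z_t$ be the number of unmarked pages minus $\ell$. It is nonincreasing in $t$. At least $\ell$ pages stay unmarked throughout the phase, and at a move at most $\ell$ unmarked pages are uncached. Hence at every move
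$$0\le Z_t\le|U_t|\le k.$$
Suppose at most $\rho|U_t|$ pages of $U_t$ are still unmarked at a later time $t'$ of the phase, where $0\le\rho\le1$. Then
$$Z_{t'}\le Z_t-(1-\rho)|U_t|\le\rho Z_t.\tag{1}$$

Fix chain $i$. Let $Z^{(j)}$ be the value of $Z_t$ at the start of its round $j$, and let $\mathcal F_j$ be the history up to that moment. If the round does not exist, set $Z^{(j)}=0$ and let $\mathcal F_j$ be the history to the end of the phase.

Call round $j$ *early* if $Z^{(j)}>i2^j$. The early rounds form an initial segment. Their number $R=R_{h,i}$ is at most $\log_2k$.

**Lemma 4.** $\mathbb E[\mathrm{cost}]\le41L+16\sum_h\sum_{i\le\ell_h}\mathbb E[R_{h,i}]$.

*Proof.* **Ancient evictions.** If a completed phase $h$ has no move, it ends with cache $P_h$. Otherwise its final cache lies in $P_{h-1}\cup P_h$. Either way, phase $h+1$ starts with at most $|P_{h-1}\setminus P_h|=\ell_h$ ancient cached pages. Phase 1 starts with none, and none appear during a phase. So there are at most $L$ ancient evictions.

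**Moves per round.** At a wait move, rank the cached pages by next request. The rank $v$ of the evicted page is uniform in $\{1,\dots,k\}$, independently of the past. The chain's next move, if any, is at least $v$ steps later. Therefore the ranks drawn in one waiting step sum to less than $3k$. By Wald's identity, the expected number of wait moves is less than $3k/\frac{k+1}2<6$. Conditioned on its start, a round thus has at most 8 moves in expectation.

**Number of rounds.** At a halving move, the expected fraction of $U_t$ ranked after the evicted page is less than $1/2$. By (1),
$$\mathbb E[Z^{(j+1)}\mid\mathcal F_j]\le Z^{(j)}/2.$$
The index $R+1$ is a stopping time, and $Z^{(R+1)}\le\ell2^{R+1}$. By Markov's inequality, the expected number of rounds $j>R$ with $Z^{(j)}>\ell$ is at most
$$\mathbb E\sum_{d\ge0}\min\{1,2^{R+1-d}\}=\mathbb E[R]+3.$$

Once $Z_t\le\ell$, at most $2\ell$ pages are unmarked. Each guess evicts an unmarked page, and no page is evicted twice while unmarked. So all chains together start at most $2\ell$ further rounds.

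The phase therefore has at most $5\ell+2\sum_i\mathbb E[R_{h,i}]$ rounds in expectation. Multiply by 8, sum over phases, and add $L$. ∎

Since $R\le\log_2k$, the expected cost is always $O(\log k)\cdot\mathrm{OPT}$.

### 2.3 Counting early rounds

Call round $j$ *successful* if $Z^{(j+1)}\le\theta Z^{(j)}$. Let $B_j$ be the number of bad predictions for its set $Q$, and put $\varepsilon_j=\min\{1,4B_j/\mu\}$.

**Lemma 5.** If round $j$ exists and $\mu\ge4$, then $\Pr[\text{success}\mid\mathcal F_j]\ge\frac12-\mathbb E[\varepsilon_j\mid\mathcal F_j]$.

*Proof.* Let $Y$ consist of the $\lceil\theta u\rceil$ pages of $U_t$ with the latest next requests. The variable $|Q\cap Y|$ is hypergeometric, with mean $\nu\ge\mu\ge4$ and variance at most $\nu$. Cantelli's inequality gives
$$\Pr\big[|Q\cap Y|\le\mu/2\big]\le\frac{\nu}{\nu+\nu^2/4}\le\frac12.$$

Let $p$ be the evicted page. Given $Q$ and the predictions, the event "$B_j>\mu/4$ or the prediction for $p$ is bad" has probability at most $\varepsilon_j$. It remains to prove success when this event fails and $|Q\cap Y|>\mu/2$.

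Count the pages of $Q$ that have a bad prediction or are members of the top group other than $p$. There are at most $B_j+\lceil\mu/4\rceil-1<\mu/2$ of them. Choose $q\in Q\cap Y$ that is not one of them. Then $p$ and $q$ have good predictions, and the prediction for $q$ is at most that for $p$. So the next request time of $q$ is at most $s+2k$.

If round $j+1$ does not exist, round $j$ is successful by definition. Otherwise it starts after time $s+2k$. By then $q$ has been requested, and hence so has every page of $U_t\setminus Y$. At most $|Y|-1<\theta u$ pages of $U_t$ remain unmarked, and (1) gives success. ∎

Fix a number $g$ with $2\le g\le b/4$, and let $J=\lceil4\ln k/\ln g\rceil$. These are used only in the analysis.

In an early round we have $u\ge Z^{(j)}>i2^j$, so the cap at 1 in $\theta$ is inactive. Thus every early round $j>J$ satisfies
$$\mu\ge|Q|\,i2^j/u\qquad\text{and}\qquad\mu\ge|Q|/g.\tag{2}$$
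In particular $\mu\ge4$. This follows from the first inequality if $u\le b$, and from the second if $u>b$.

**Lemma 6.** $\mathbb E[R]\le2J+4+4\,\mathbb E\sum_{J<j\le R}\varepsilon_j$.

*Proof.* Consider a successful round $j<R$. If $\theta=i2^j/u$, then $Z^{(j+1)}\le i2^j$, contradicting that round $j+1$ is early. So $\theta=k^{-4/j}\le k^{-4/R}$. Since $Z^{(1)}\le k$ and $Z^{(R)}\ge1$, there are at most $R/4$ such rounds. Hence at most $1+R/4$ early rounds are successful.

The event $j\le R$ is determined by $\mathcal F_j$. Summing Lemma 5 over the early rounds $j>J$ gives
$$\tfrac12(\mathbb E[R]-J)-\mathbb E\sum_{J<j\le R}\varepsilon_j\le1+\tfrac14\mathbb E[R].$$
Rearranging proves the lemma. ∎

### 2.4 Summing the errors

Let $\Sigma$ be the sum of $\varepsilon_j$ over all early rounds $j>J$ of all chains in all phases. Lemmas 4 and 6 give
$$\mathbb E[\mathrm{cost}]=O\big(J\cdot\mathrm{OPT}+\mathbb E[\Sigma]\big).\tag{3}$$

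We claim that any numbers $D_h\ge0$ with $\sum_hD_h\le B$ satisfy
$$\sum_h\sum_{i\le\ell_h}\sum_{j\ge1}\min\Big\{1,\frac{4D_h}{i2^j}\Big\}\le2\,\mathrm{OPT}\Big(6+\log_2\Big(1+\frac B{\mathrm{OPT}}\Big)\Big).\tag{4}$$
To see this, use the three elementary bounds
$$\sum_{j\ge1}\min\{1,y2^{-j}\}\le2+\log_2(1+y),\qquad 1+\frac{4D}i\le\frac{4\ell}{i}\Big(1+\frac D\ell\Big),\qquad\prod_{i\le\ell}\frac\ell i\le4^\ell,$$
valid for $y,D\ge0$ and $1\le i\le\ell$. They show that a phase with $\ell_h>0$ contributes at most $\ell_h(6+\log_2(1+D_h/\ell_h))$. By concavity, the total is at most $L(6+\log_2(1+B/L))$. This expression increases with $L$, and $L\le2\,\mathrm{OPT}$, so (4) follows.

**Query model.** In a round with $u>b$, (2) gives $\varepsilon_j\le4gB_j/b$. These rounds use fresh queries, so together they contribute at most $4gB/b$ to $\Sigma$.

Let $D_h$ be the number of bad answers in the reused batch of phase $h$, or 0 if there is no such batch. In a round with $u\le b$, (2) gives $\varepsilon_j\le\min\{1,4D_h/(i2^j)\}$. By (3), (4) and Jensen's inequality,
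$$\frac{\mathbb E[\mathrm{cost}]}{\mathrm{OPT}}=O\Big(\frac{\ln k}{\ln g}+\frac{gx}b+\ln(2+x)\Big).$$
If $\beta\ge16$, take $g=\sqrt\beta\le b/4$. Since $x/b\le(\ln k)/\beta$, the middle term is at most $\ln k/\sqrt\beta\le\ln k/\ln\beta$. If $\beta<16$, then $F=\Theta(\ln k)$. Together with the unconditional $O(\log k)$ bound, this gives $O(F)$ in both cases.

**Stored model.** Let $D_h$ count the bad predictions among the latest predictions of the pages of $P_{h-1}$ at the start of phase $h$. These were issued in phase $h-1$, or initially if $h=1$, so $\sum_hD_h\le B$.

Since $Q$ is uniform, $\mathbb E[B_j\mid\mathcal F_j]\le|Q|D_h/u$. By (2), every round counted in $\Sigma$ has
$$\mathbb E[\varepsilon_j\mid\mathcal F_j]\le\min\{1,4D_h/(i2^j)\}.$$
By (3) and (4), the ratio is $O(\ln k/\ln g+\ln(2+x))$. If $b\ge16$, take $g=\sqrt b$. Otherwise $G=\Theta(\ln k)$. Together with the $O(\log k)$ bound, this proves Theorem 1. ∎

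## 3. Proof of Theorem 2

The main step is the following.

**Proposition 7.** For every real $m\ge1$, there is an algorithm in the full model with expected cost at most $(\ln m+20)\,\mathrm{OPT}+19B/m$.

The algorithm uses only a random $1/m$ fraction of the predictions, which contains $B/m$ bad ones in expectation. It handles the other pages by random priorities, at cost $\mathrm{OPT}\ln m$. We first build a virtual cache that may temporarily exceed size $k$, and then remove the excess.

### 3.1 Random priorities

Run Belady's optimal furthest-in-future rule [14] on the whole sequence. Let $t_1<\dots<t_{\mathrm{OPT}}$ be its miss times, and let $n(t)$ count those that are at most $t$. Restricted to a prefix, this run is a run of Belady's rule on that prefix. So $n(t)$ is the optimal cost of the first $t$ requests, and it is known online.

Each request creates an *item*, and each initial page creates one at time 0. An item $e$ carries its prediction $\tau(e)$ and *ends* at the time $a(e)$ of the next request to its page. We use the following notation.

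* $I_t$ is the set of items created before $t$ and ending after $t$. For $t\ge1$, it has one item for each initial or previously requested page other than $\sigma_t$.
* $e_t$ is the item ending at time $t$, if there is one.
* $M_i$ is the set of items created before $t_i$, and $M_0=\emptyset$. These sets are nested.

Give each item an independent weight, uniform in $[0,1]$. Let $S_\rho$ be the set of items of weight at most $\rho$.

For a set $X$ of items, let $K_0(X)=\emptyset$. Obtain $K_n(X)$ from $K_{n-1}(X)$ by adding the minimum-weight item of $(X\cap M_n)\setminus K_{n-1}(X)$, if there is one. Also define
$$r_0(X)=0,\qquad r_n(X)=\min\{r_{n-1}(X)+1,\ |X\cap M_n|\}.$$
Both $K_n(X)$ and $r_n(X)$ depend on $X$ only through $X\cap M_n$. They satisfy
$$r_n(X)=\min_{0\le i\le n}\big(|X\cap M_i|+n-i\big),\tag{5}$$
$$|K_n(X)\cap S_\rho|=r_n(X\cap S_\rho),\tag{6}$$
$$K_n(X)\setminus\{e\}\subseteq K_n(X\setminus\{e\}).\tag{7}$$

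Equation (5) is the unrolled recursion. Equation (6) follows by induction, because step $n$ adds an item of $S_\rho$ exactly when $|X\cap M_n\cap S_\rho|>|K_{n-1}(X)\cap S_\rho|$.

For (7), assume it holds for $n-1$. Then every item available at step $n$ for $X\setminus\{e\}$ is also available for $X$. So if the run on $X$ chooses $f\ne e$, the run on $X\setminus\{e\}$ has either chosen $f$ already or chooses it now.

Put $K^t=K_{n(t)}(I_t)$. Items created at time $t-1$ are not in $M_{n(t-1)}$. By (7), an item therefore leaves $K^t$ only when it ends.

After time $t\ge1$, Belady's cache lacks the pages of exactly $|I_t|-k+1$ items of $I_t$. Those evicted at times $t_1,\dots,t_i$ lie in $I_t\cap M_i$, and there are at most $n(t)-i$ others. By (5) and (6),
$$|K^t|\ge|I_t|-k+1.\tag{8}$$

Call the items of $S=S_{1/m}$ *sampled*.

**Lemma 8.** The expected number of times $t$ with $e_t\in K^{t-1}\setminus S$ is at most $\mathrm{OPT}\ln m$.

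*Proof.* If $e_t\in I_{t-1}$, put $X_\rho=(I_{t-1}\setminus\{e_t\})\cap S_\rho$ and
$$q_t(\rho)=\mathbb E\big[r_{n(t-1)}(X_\rho\cup\{e_t\})-r_{n(t-1)}(X_\rho)\big].$$
Otherwise put $q_t=0$.

The set $X_\rho$ is independent of the weight of $e_t$. Condition on this weight being $\rho$, and apply (6) at threshold $\rho$ and just below it. The conditional probability that $e_t\in K^{t-1}$ is then $q_t(\rho)$. So the expectation in the lemma equals $\int_{1/m}^1\sum_tq_t(\rho)\,d\rho$.

Now fix $\rho$ and let $f_t=\mathbb E[r_{n(t)}(I_t\cap S_\rho)]$. Passing from $t-1$ to $t$ has three effects:

* Deleting $e_t$, which lies in $S_\rho$ with probability $\rho$, lowers the value by $\rho q_t(\rho)$.
* Inserting items created at time $t-1$ changes nothing.
* Increasing $n$ by one raises the value by at most one.

Hence $f_t\le f_{t-1}-\rho q_t(\rho)+n(t)-n(t-1)$. Since $f_0=0$ and $f_T\ge0$, we get $\sum_tq_t(\rho)\le\mathrm{OPT}/\rho$. Integrating proves the lemma. ∎

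### 3.2 The sampled items

We replace $K^t\cap S$ by a set $D$ chosen using predictions. Initially $D$ is empty. A *pick* at time $t$ adds to $D$ an item of $(I_t\cap S)\setminus D$ with the largest prediction, if there is one. Say that an item *ends prematurely* if $\tau(e)>a(e)+k$.

At time $t$, do the following.

1. If $e_t\in D$, remove it. If the removed item ended prematurely, make a pick.
2. If $n(t)>n(t-1)$, make a pick.
3. Add to $D$ every item of $I_t\cap S$ whose prediction is at most $t-k$.

Let $D_t$ be the resulting set, and let $W$ be the total number of items ever added. Additions in steps 1 and 3 are caused by distinct bad sampled items. Therefore
$$\mathbb E[W]\le\mathrm{OPT}+B/m.\tag{9}$$
Let $c_t$ be the number of removals from $D$ at times in $(t-2k,t]$.

**Lemma 9.** $|D_t|+c_t\ge|K^t\cap S|$.

*Proof.* Fix $t$. Let $\phi\le t$ be the last time at which a pick either found no item or chose one with prediction at most $t-k$. Set $\phi=0$ if there is no such time. Put $i=n(\phi)$ and $Y=I_t\cap S\cap M_i$.

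Every item of $Y$ lies in $I_\phi$. By the choice of $\phi$, it either was in $D$ at that pick or has prediction at most $t-k$. In both cases it belongs to $D_t$, and no pick in $(\phi,t]$ chooses it.

Let $z$ be the number of step 1 picks in $(\phi,t]$. The picks in this interval choose $n(t)-i+z$ distinct items, all with predictions greater than $t-k$. At most $z$ of them have ended prematurely by time $t$, since each such ending triggers a pick. Each of the others either lies in $D_t$ or was removed at a time $a(e)\ge\tau(e)-k>t-2k$.

Thus $|D_t|+c_t\ge|Y|+n(t)-i$. By (5) and (6), this is at least $|K^t\cap S|$. ∎

Let $V_0$ be the initial cache. For $t\ge1$, the *virtual cache* $V_t$ consists of $\sigma_t$ and the pages of the items in
$$I_t\setminus\big(D_t\cup(K^t\setminus S)\big).$$
By (8) and Lemma 9, $|V_t|\le k+c_t$. Items leave $D_t$ and $K^t$ only when they end, so $V_t\subseteq V_{t-1}\cup\{\sigma_t\}$.

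A *virtual miss* is a time with $\sigma_t\notin V_{t-1}$. It is a first request to a non-initial page, a time counted in Lemma 8, or a removal from $D$. Hence
$$\mathbb E[\text{virtual misses}]\le(1+\ln m)\,\mathrm{OPT}+\mathbb E[W].\tag{10}$$

### 3.3 The real cache

On a miss at time $t$, the real algorithm evicts a page outside $V_t$ if one is cached. Otherwise it makes a *random eviction*, removing a uniformly random cached page.

**Lemma 10.** Given the weights, the expected real cost is at most the number of virtual misses plus $18W$.

*Proof.* Consider the number of virtual pages absent from the real cache. It starts at 0. Updating the virtual cache raises it only at a virtual miss, and then by at most one. A real miss leaves it unchanged if the eviction is random, and lowers it by one otherwise. So the non-random evictions number at most the virtual misses.

Cut time into windows of length $\lceil k/4\rceil$. Fix a window, and let $c$ be the maximum of $c_t$ in it. We show that the window has at most $2c$ random evictions in expectation. If $c>k/4$, the window has length at most $c$, so assume $c\le k/4$.

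At a random eviction at time $t$, the real cache lies in $V_t\setminus\{\sigma_t\}$, so $|V_t|>k$. Let $t'\ge t$ be the last time in the window with $|V_{t'}|>k$. Call a page *durable* if it lies in $V_{t'}$ and is not requested in $(t,t']$.

There are at least $3k/4$ durable pages. Pages enter the virtual cache only when requested, so all of them are virtual throughout $[t,t']$. At most $|V_t|-k\le k/4$ of them are absent from the real cache. The evicted page is therefore durable with probability at least $1/2$.

An evicted durable page stays virtual, and stays out of the real cache, through time $t'$. After the window's last random eviction, at most $c$ virtual pages are absent from the real cache. So at most $c$ random evictions in the window remove durable pages. This proves the bound $2c$.

Each removal from $D$ contributes to $c_t$ for at most $2k$ consecutive times, which meet at most 9 windows. The values $c$ therefore sum to at most $9W$. ∎

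Lemma 10, (9) and (10) prove Proposition 7.

### 3.4 Removing the parameter

We use two published results.

* **Blum and Burch [12].** Given $N$ online paging algorithms and $0<\gamma<1/4$, there is a randomized online algorithm whose expected cost is at most $1+\gamma$ times the smallest of their costs, plus $O(\gamma^{-1}k\log N)$. This extends to the expected costs of randomized algorithms by conditioning on their coins.
* **McGeoch and Sleator [13].** There is an $H_k$-competitive randomized paging algorithm, where $H_k=\sum_{i\le k}1/i\le\ln k+1$.

Combine the latter algorithm with those of Proposition 7 for $m=1,2,4,\dots,2^{\lceil\log_2k\rceil}$, using $\gamma=1/(5\log_2k)$. If $1+x\le k$, some such $m$ lies in $[1+x,2(1+x))$ and gives ratio at most $\ln(1+x)+40$. So the combination has ratio at most $\ln\min\{k,1+x\}+49$, with an additive term depending only on $k$.

Finally, simulate this combination from the start, but initially evict the cached page with the largest prediction. Switch permanently to the combination at the first miss with $n(t)=n(t-1)$. This adds at most $\mathrm{OPT}+k$ to the cost. With exact predictions the initial rule is Belady's rule, so no switch occurs. As usual, postponing each load until the page is requested does not increase the cost. Theorem 2 follows. ∎

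## 4. Proof of Theorem 3

We use the pages $0,1,\dots,k$, so exactly one page is uncached at any time. For $A\subseteq\{1,\dots,k\}$, the *sweep omitting $A$* is the sequence $0,1,\dots,k$ with each page of $A$ replaced by page 0. Every sweep has length $k+1$.

### 4.1 The full model

Let $q=\lfloor\sqrt{\min\{k-1,x/12\}}\rfloor$ and $n=q^2$. If $q<2$, part 3 is trivial. Otherwise $\ln n\ge\ln\min\{k,1+x\}-O(1)$. Put $y_i=n/i^2$ and $n_i=\lceil y_i\rceil$. Then $n_1=n$, $n_q=1$ and $\sum_{i\le q}n_i\le3n$.

**Requests.** The input has an even number $N$ of blocks, each with a *survivor* page. Let $d$ be the previous block's survivor. For the first block, let $d=1$ be the initially uncached page.

Set $A_1=\{1,\dots,n+1\}\setminus\{d\}$. For $i<q$, let $A_{i+1}$ be a uniformly random $n_{i+1}$-subset of $A_i$. The block consists of the sweeps omitting $A_1,\dots,A_q$. Its survivor is the single page of $A_q$.

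Evicting the new survivor when $d$ is requested costs one miss per block. Any two consecutive blocks request all $k+1$ pages. Hence $N/2\le\mathrm{OPT}\le N$.

**Predictions.** Predictions for page 0, and all predictions in the final sweep, are exact. Every other prediction names the page's usual position in the next sweep. These predictions reveal nothing about later sweeps. Each omission of a page from a sweep adds at most $k+1$ to the error, so
$$\eta\le3nN(k+1)\le12nk\,\mathrm{OPT}\le xk\,\mathrm{OPT}.$$

**Online cost.** Let $\delta_i=n_i-n_{i+1}$. The page that is uncached after sweep $i$ of a block is requested in sweep $i+1$ with probability at least $\delta_i/n_i$. Moreover,
$$H_{n_i}-H_{n_{i+1}}-\frac{\delta_i}{n_i}\le\frac{\delta_i(\delta_i-1)}{2n_in_{i+1}}\le\frac{(y_i-y_{i+1})^2}{y_iy_{i+1}}\le\frac4{i^2}.$$
The middle inequality is trivial for $\delta_i\le1$. For $\delta_i\ge2$, it follows from $\delta_i/2\le\delta_i-1<y_i-y_{i+1}$.

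Summing over $i<q$, the expected cost per block is at least $H_n-1-7\ge\ln n-8$. By averaging, some fixed input has expected cost at least $N(\ln n-8)$. Since $\mathrm{OPT}\le N$, this proves part 3.

### 4.2 Limited queries

**Lemma 11.** Let $2\le n\le k$ and $w\ge0$ be integers. In each case below, every algorithm in the query model has ratio $\Omega(\log n/(w+2))$ on inputs with arbitrarily large $\mathrm{OPT}$.

* **(a)** If $w\ge\log_2b+3$, this holds with an exact oracle.
* **(b)** If $\min\{b,n\}\log_2n\le x2^w$, it holds with an oracle that always has $\eta\le xk\,\mathrm{OPT}$.

*Proof.* **Requests.** In each block, give the pages $1,\dots,n$ independent *levels* $\lambda_p\ge1$ with $\Pr[\lambda_p>i]=2^{-i}$. Give the other pages level 0, and let $\Lambda=\max_p\lambda_p$. The block consists of sweeps $0,\dots,\Lambda$. Sweep 0 omits nothing, and sweep $i\ge1$ omits $\{p:\lambda_p>i\}$.

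Take $N$ independent blocks, followed by one complete sweep in which all answers are exact. We also refer to the complete sweep after a block as its sweep $\Lambda+1$.

Clearly $\mathrm{OPT}\ge N$. An interval that omits some page can be served with at most one miss. Sweeps $1,\dots,\Lambda-1$ together form such an interval, and a complete sweep splits into two. So $\mathrm{OPT}\le5N+2$.

**Exposing the levels.** Fix the algorithm's coins and all earlier blocks. Let $\mathcal G_i$ record the levels that are at most $i$, together with the pages that have them. We define stopping times $0=s_0\le s_1\le\cdots$ with the following invariant:

> $\mathcal G_{s_{j-1}}$ determines whether the block has a $j$th miss, and the execution up to that miss. If the miss exists, it lies in a sweep numbered at most $s_{j-1}$.

This holds for $j=1$, because sweep 0 contains a miss. If there is no $j$th miss, put $s_j=s_{j-1}$.

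Otherwise write $s=s_{j-1}$. Given $\mathcal G_s$, the unexposed levels are independent and satisfy $\Pr[\lambda_p>s+i]=2^{-i}$. The next request to page 0 is already determined. The next request to any other page depends only on its own level. Thus each newly queried unexposed page has this distribution, even if the queries at this miss are chosen adaptively.

In case (a), answer exactly, and let $s'$ be the maximum of $s$ and the levels of the queried pages. Then
$$\mathbb E[s'-s\mid\mathcal G_s]\le\sum_{i\ge0}\min\{1,b2^{-i}\}\le w.$$

In case (b), let $s'=s+w$, and answer as if each queried page had level $\min\{\lambda_p,s'+1\}$. Only pages $1,\dots,n$ can receive wrong answers. The conditional expected error of one answer is at most
$$(k+1)\sum_{i\ge w+1}2^{-i}=(k+1)2^{-w}.\tag{11}$$

In both cases $s'$ is a stopping time, and $\mathcal G_{s'}$ determines the answers and hence the evicted page $p$. Put $s_j=\max\{s'+1,\lambda_p\}$. The next miss is the next request to $p$, which lies in a sweep numbered at most $s_j$. So the invariant is preserved. Also $\mathbb E[s_j-s'\mid\mathcal G_{s'}]\le2$, and therefore $\mathbb E[s_j]\le j(w+2)$.

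**Counting misses.** Let $r=\lfloor\log_2n/(4(w+2))\rfloor$. If the block has at most $r$ misses, the last evicted page is next requested in sweep $\Lambda+1$, so $s_r\ge\Lambda+1$.

Each of the following events has probability at most $1/4$.

1. $s_r>\log_2n$. This follows from Markov's inequality.
2. $\Lambda+1\le\log_2n$. With $i=\lfloor\log_2n\rfloor-1$, its probability is $(1-2^{-i})^n\le e^{-2}$.
3. The answers at the first $r$ misses have total error above $xk$. This is impossible in case (a). In case (b), (11) bounds the expected total by $r\min\{b,n\}(k+1)2^{-w}\le xk/4$, and Markov's inequality applies.

If none of these events occurs, the block has more than $r$ misses.

Now modify the oracle. As soon as an answer would push the block's error above $xk$, it answers that query and all remaining queries of the block exactly. Then $\eta\le Nxk\le xk\,\mathrm{OPT}$ always.

Outside event 3, the first $r$ evictions are unchanged. So each block has expected cost at least $(r+1)/4\ge\log_2n/(16(w+2))$. Averaging over the levels gives a fixed request sequence as required. ∎

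**Proof of part 1.** Apply Lemma 11 with three choices of parameters.

* Case (a), with $n=k$ and $w=\lceil\log_2b\rceil+3$, gives $\Omega(\ln k/\ln(2+b))$.
* For $x>0$, case (b), with $n=k$ and $w=\lceil\log_2(1+(b\log_2k)/x)\rceil$, gives $\Omega(\ln k/\ln(2+(b\ln k)/x))$.
* For $x\ge4$, case (b), with $n=\min\{k,\lfloor\sqrt x\rfloor\}$ and $w=0$, gives $\Omega(\ln\min\{k,2+x\})$. For $x<4$ this bound is trivial.

Since $\min\{b,(b\ln k)/x\}\le2\beta$, the first two bounds give $\Omega(\ln k/\ln(2+\beta))$. Together with the third, they give $\Omega(F)$.

**Proof of part 2.** An exact oracle is equivalent to exact stored predictions, so case (a) gives $\Omega(\log_{b+1}k)$ in the stored model. Every stored-model algorithm is also a full-model algorithm. Hence part 3 and the trivial lower bound 1 give $\Omega(\ln\min\{k,2+x\})$. The larger of these two bounds is $\Omega(G)$. ∎
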